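\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{frontmatter}

\title{Heavy-light flow correlations from Charm to Bottom: exact solution and determination of the transport coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the event-by-event Brownian transport of heavy quarks (HQs) in an expanding Gaussian fireball. The solution holds at leading order in the transverse velocities and at linear order in the initial fluctuations, for any strength and temperature dependence of the drag. It gives all heavy flavour harmonics $v_n(p_T)$ and their correlations with the light ones. Simulations have shown that these correlations are sensitive to the temperature dependence of the interaction. We prove that in this model the $p_T$-resolved correlations determine it: they fix both the drag $\Gamma(T)$ and the diffusion coefficient uniquely, whereas $R_{\rm AA}(p_T)$ contains at most two numbers. For slow transverse expansion we give an explicit inversion that uses only the second and third harmonics. Finally, we give sufficient conditions for the known trend, by which a drag concentrated at low temperature increases the correlation, and for its reversal.
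\end{abstract}
\end{frontmatter}

\section{Introduction}
Charm and bottom quarks are created in the first instants of a heavy ion collision and relax slowly, so they carry information on the whole history of the quark-gluon plasma (QGP). Their interaction with the medium is usually constrained through the nuclear suppression factor $R_{\rm AA}$ and the elliptic flow $v_2$ \cite{Moore,Scardina,Xu}. At equal $R_{\rm AA}$, simulations give a larger $v_2$ when more of the drag $\Gamma(T)$ acts close to the transition temperature \cite{Das}.

Initial state fluctuations provide further observables. Plumari et al.\ \cite{QM18} computed the event-by-event linear correlation coefficient $C_n$ between $v_n^{light}$ and $v_n^{heavy}$ with the relativistic Boltzmann equation. They found $C_n\simeq0.9$ for $n=2,3$ in a quasi-particle model (QPM), whose drag depends weakly on $T$, and smaller values for a pQCD drag $\propto T^2$. Ref.~\cite{Plumari} found the same ordering up to $n=5$ and attributed it to the larger QPM drag at low temperature. Related calculations are in Refs.~\cite{Prado,Beraudo,Sambataro,Tang}, and CMS has studied the correlation through event-shape engineering \cite{CMS}. Radial flow fluctuations have been considered recently \cite{v0,Du}, and Ref.~\cite{Du} stresses the need for observables that require only one heavy hadron per event.

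These studies compare a few interactions numerically or fit a few parameters. They leave open whether the ordering is general, and whether two different functions $\Gamma(T)$ can produce the same correlations. Analytic solutions are known for Bjorken expansion \cite{Moore} and for a spatially uniform flow \cite{Fukushima}, but to our knowledge not for a fluctuating fireball. Here we obtain such a solution and use it to answer both questions. The price is a simpler dynamics than in Refs.~\cite{QM18,Plumari}.

\section{Transport equation for heavy quarks in a fluctuating QGP}
We consider central, boost invariant collisions. Transverse vectors are written as complex numbers, $z=x_1+ix_2$, and $t=\tau-\tau_0$ runs from $0$ to a freeze-out time $t_f$. The entropy per unit area and rapidity $\rho$, the fluid velocity $u$ and the HQ velocity $v=p/M$ obey
\begin{align}
&\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad (\partial_t+u\cdot\nabla)u=-c_s^2\,\nabla\ln\rho, \label{hydro}\\
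&dz=v\,dt,\qquad dv=-\Gamma\,(v-u)\,dt+dW,\qquad \langle|dW|^2\rangle=4D\,dt. \label{lang}
\end{align}
Eq.~(\ref{hydro}) is ideal hydrodynamics at small transverse velocity \cite{Ollitrault}. Eq.~(\ref{lang}), with isotropic Gaussian noise $dW$, is the Brownian limit of the Boltzmann equation \cite{Svetitsky,Moore}. We count $u^2$, $v^2$ and $c_s^2$ as small. The relative variation of $T$ across the fireball is $O(c_s^2)$, so at leading order $c_s$, $\Gamma$ and $D$ depend only on time, through a given decreasing $T(t)$. We take $c_s^2(t)$ positive and analytic. We do not impose the Einstein relation $D=\Gamma T/M$.

Lengths are in units of the initial rms radius of the bulk. At $t=0$ we set $u=0$ and $\rho\propto e^{-|z|^2}(1+\delta^{in})$, and we work to first order in $\delta^{in}$. HQs are produced with density $\propto e^{-|z|^2/s_0}(1+\gamma\delta^{in})$; for example, $N_{coll}\propto\rho^2$ gives $s_0=1/2$ and $\gamma=2$. Their initial velocities are Gaussian with $\langle|v|^2\rangle=w>0$. Since the transport is linear, the solution for a spectrum $(1+p_T^2/p_0^2)^{-\nu}$ follows by superposing Gaussians.

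The mean fireball is the self-similar Gaussian solution (cf.\ \cite{Csizmadia}) $\rho\propto a^{-2}e^{-|z|^2/a^2}$, $u=z\dot a/a$, with $a\ddot a=2c_s^2$, $a(0)=1$ and $\dot a(0)=0$. We introduce
\[
\zeta=z/a,\quad d\theta=dt/a^2,\quad h=a\dot a,\quad \Omega^2=2c_s^2a^2,\quad g=a^2\Gamma,\quad \kappa=4a^4D,
\]
and denote $d/d\theta$ by a prime. With $v=(\eta+h\zeta)/a$ and $u=(U+h\zeta)/a$, the equations for the relative density perturbation $\delta$ and for the HQ become
\begin{align}
&\delta'=-(\nabla-2\zeta)\cdot U,\qquad U'=-\tfrac12\Omega^2\nabla\delta, \label{lin}\\
&d\zeta=\eta\,d\theta,\qquad d\eta=-[\Omega^2\zeta+g(\eta-U)]\,d\theta+a\,dW. \label{com}
\end{align}
We solve Eq.~(\ref{lin}) mode by mode, as done for other backgrounds in Refs.~\cite{Gubser,Floerchinger}. Define complex Hermite polynomials by
\begin{equation}
e^{\bar k\zeta+k\bar\zeta-|k|^2}=\sum_{p,q}\frac{\bar k^pk^q}{p!\,q!}H_{p,q}(\zeta),\qquad
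\Psi_{n,l}=\frac{H_{l,n+l}}{\sqrt{l!\,(n+l)!}},\qquad N=n+2l. \label{herm}
\end{equation}
The $\Psi_{n,l}$ are orthonormal with weight $e^{-|\zeta|^2}/\pi$ and satisfy $(\nabla-2\zeta)\cdot\nabla\Psi_{n,l}=-2N\Psi_{n,l}$. The anisotropic part of the event is $\delta^{in}=\sum_{n\ge1,\,l\ge0}e_{n,l}\Psi_{n,l}+{\rm c.c.}$, where $e_{n,0}$ is proportional to the eccentricity $\epsilon_n$. Each mode evolves as $\delta=\delta_N\Psi_{n,l}$, $U=-\frac12f_N\nabla\Psi_{n,l}$, with
\begin{equation}
\delta_N''+N\Omega^2\delta_N=0,\qquad \delta_N(0)=1,\quad\delta_N'(0)=0,\qquad f_N=-\delta_N'/N=\int_0^\theta\Omega^2\delta_N\,d\theta. \label{mode}
\end{equation}

For the event statistics we take $N_s\gg1$ independent Gaussian sources \cite{Bhalerao} of mean square radius $1-\lambda$, whose centres have a Gaussian distribution of mean square radius $\lambda$. By Eq.~(\ref{herm}), a source at $\zeta_i$ contributes $\lambda^{N/2}\bar\Psi_{n,l}(\zeta_i/\sqrt\lambda)/N_s$ to $e_{n,l}$. The $e_{n,l}$ are therefore uncorrelated complex Gaussians with $\mathbb E|e_{n,l}|^2=\lambda^N/N_s$. Here $\mathbb E$ averages over events, while $\langle\cdot\rangle$ averages over the particles of one event.

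\section{Results}
\paragraph{Spectrum and $R_{\rm AA}$}
Let $A$ and $B$ solve
\begin{equation}
A'=\Omega^2B,\qquad B'=gB-A,\qquad A(\theta_f)=h_f/a_f,\quad B(\theta_f)=1/a_f, \label{AB}
\end{equation}
where subscripts $0$ and $f$ denote initial and final values. Eq.~(\ref{com}) gives $d(A\zeta+B\eta)=gBU\,d\theta+aB\,dW$, so that
\begin{equation}
v_f=A_0\zeta_0+B_0v_0+\int aB\,dW+\int_0^{\theta_f} gB\,U(\zeta(\theta),\theta)\,d\theta. \label{vf}
\end{equation}
In the mean fireball $U=0$, and $v_f$ is $B_0v_0$ plus an independent Gaussian. Hence, for any initial spectrum, $R_{\rm AA}(p_T)$ depends on $\Gamma(T)$ and $D(T)$ only through two numbers, $B_0$ and the variance of that Gaussian.

For $U=0$ the moments $s=\langle|\zeta|^2\rangle$, $m=\langle\eta\bar\zeta\rangle$ and $P=\langle|\eta|^2\rangle$ start from $(s_0,0,w)$ and obey
\begin{equation}
s'=2m,\qquad m'=P-\Omega^2s-gm,\qquad P'=\kappa-2\Omega^2m-2gP. \label{mom}
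\end{equation}
The flows will be expressed through
\begin{equation}
y=s-1,\qquad c=\langle v_f\,\bar\zeta(\theta)\rangle=As+Bm,\qquad\text{with}\quad c'=Am+BP. \label{yc}
\end{equation}
The variable $y$ is the relative difference between the mean square radii of the HQ cloud and of the bulk. In the variables $(z,v)$ the unperturbed equations have non-negative off-diagonal coefficients, $1$ and $\Gamma\dot a/a$. For $\Gamma>0$ their propagator thus has positive entries, which implies $A_0>0$, $B>0$ and $c>0$.

\paragraph{Anisotropic flows}
Let $S$ be the unperturbed $\langle|v_f|^2\rangle$, and let $G(k)=\langle\exp(\bar kv_f+k\bar v_f-S|k|^2)\rangle$. The coefficient of $\bar k^{n+i}k^i/[(n+i)!\,i!]$ in $G$ is
\[
V_{n,i}=(-S)^i\,i!\,\big\langle v_f^n\,L_i^{(n)}(|v_f|^2/S)\big\rangle .
\]
These Laguerre moments are equivalent to the complex $v_n(p_T)$. The lowest one, $V_n\equiv V_{n,0}$, is the flow vector with weight $p_T^n$.

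To first order, $U$ in Eq.~(\ref{vf}) is evaluated on the unperturbed Gaussian trajectory. The exponential in $G$ shifts the mean of $\zeta(\theta)$ to $ck$ and leaves its variance $s$ unchanged. Denoting by a hat the convolution with a Gaussian of variance $s$, we get
\begin{equation}
\delta G=\gamma\,\hat\delta^{in}(c_0k)+\int_0^{\theta_f} gB\,\big[\bar k\,\hat U(ck,\theta)+{\rm c.c.}\big]\,d\theta. \label{dG}
\end{equation}
The convolution replaces $-|k|^2$ by $y|k|^2$ in Eq.~(\ref{herm}), hence
\begin{equation}
\hat\Psi_{n,l}(x)=\sqrt{l!\,(n+l)!}\;\sum_{i=0}^l\frac{y^{l-i}\,x^i\,\bar x^{\,n+i}}{(l-i)!\,i!\,(n+i)!}. \label{smooth}
\end{equation}
For one mode the bracket in Eq.~(\ref{dG}) equals $-(f_N/c)(k\partial_k+\bar k\partial_{\bar k})\hat\Psi_{n,l}(ck)$. Reading off the coefficients, we obtain the full solution
\begin{align}
V^{heavy}_{n,i}&=\sum_{l\ge i}\frac{\sqrt{l!\,(n+l)!}}{(l-i)!}\;J_{n+2i,\,l-i}\;e_{n,l}, \label{VH}\\
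J_{n,l}&=\gamma\,c_0^n\,y_0^l-n\int_0^{\theta_f}gB\,f_{n+2l}\;c^{n-1}y^l\,d\theta. \label{J}
\end{align}
As a check, a rigid translation of the event ($n=1$, $l=0$, $\gamma=1/s_0$) must give no flow. Indeed $\delta_1=1/a$ and $(A\delta_1+B\delta_1')'=-gBf_1$, so that $J_{1,0}=A_0-\int gBf_1\,d\theta=0$.

Light particles are emitted at $t_f$ with velocity $u$ plus an isotropic Gaussian thermal velocity. The same calculation with $y=0$ and $c=h/a$ gives
\begin{equation}
V^{light}_{n,l}=\sqrt{l!\,(n+l)!}\;\Big[(h/a)^N\big(\delta_N+\delta_N'/h\big)\Big]_{\theta_f}\,e_{n,l}. \label{VL}
\end{equation}
The factor $\delta_N+\delta_N'/h$ is analytic in $t_f$ and tends to $1-N$ as $t_f\to0$. It is therefore non-zero for all $N\ge2$, except at countably many values of $t_f$, which we exclude. The $V^{light}_{n,l}$ are then uncorrelated flow modes that measure the $e_{n,l}$, like the principal components of Refs.~\cite{PCA,Mazeliauskas}. It follows that
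\begin{equation}
J_{n,l}=\sqrt{\frac{l!}{(n+l)!}}\;\frac{\mathbb E\big[V_n^{heavy}\,\bar e_{n,l}\big]}{\mathbb E|e_{n,l}|^2},\qquad n\ge2, \label{meas}
\end{equation}
is a heavy-light covariance involving a single heavy particle. Fluctuations of HQ production that are independent of the bulk would not change it.

\paragraph{Heavy-light correlations}
Let $r_n$ be the modulus of the correlation coefficient of the complex vectors $V_n^{heavy}$ and $V_n^{light}$. Eqs.~(\ref{VH}) and (\ref{VL}) give
\begin{equation}
\frac1{r_n^2}=\sum_{l\ge0}\binom{n+l}{l}\lambda^{2l}\left(\frac{J_{n,l}}{J_{n,0}}\right)^2,\qquad
C_n=\frac{\pi}{4-\pi}\Big[{}_2F_1\big(-\tfrac12,-\tfrac12;1;r_n^2\big)-1\Big]. \label{C}
\end{equation}
The second relation is the standard correlation coefficient of the moduli of two complex Gaussians \cite{Middleton}, and it increases with $r_n$. It is the observable of Ref.~\cite{QM18}, evaluated for $p_T^n$-weighted flows. The series converges if $\lambda|y|<1$ at all times, which we assume when discussing $C_n$.

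Each term with $l\ge1$ carries powers of $y$. The decorrelation thus comes from the different sizes of the HQ cloud and the bulk, which make HQs respond to radial modes that are absent from $V_n^{light}$.

This already shows that the ordering of Refs.~\cite{QM18,Plumari} is not general. Consider a weak drag concentrated at a time $t_*$. The first term of Eq.~(\ref{J}) is $O(\Gamma^n)$ and drops out, leaving $J_{n,l}/J_{n,0}=y^lf_{n+2l}/f_n$ with $y=(s_0+wt_*^2)/a^2(t_*)-1$. For $s_0<1$ and $w$ large enough, $y$ crosses zero at a time when $f_n>0$. There $C_n=1$, while $C_n<1$ for slightly earlier or later $t_*$. So $C_n$ is not monotonic in the temperature at which the drag acts.

More can be said for slow transverse expansion, that is $c_s\to0$ at fixed $\Gamma(t)$, $D(t)$ and $w$. In this limit
\[
\theta=t,\qquad A\to0,\qquad B=e^{-\int_t^{t_f}\Gamma dt},\qquad c=Bm,\qquad f_N\to f=2\int_0^tc_s^2\,dt,
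\]
and $y$ increases with time. The first term of Eq.~(\ref{J}) is $O(c_s^{2n})$ and again drops out. With the probability measure $d\mu\propto f\,c^{n-1}dB$,
\begin{equation}
J_{n,l}=-n\int f\,c^{n-1}y^l\,dB,\qquad
\frac1{r_n^2}=\iint\frac{d\mu(t_1)\,d\mu(t_2)}{[1-\lambda^2y(t_1)y(t_2)]^{n+1}}. \label{slow}
\end{equation}
A fully thermalized HQ ($\Gamma\to\infty$ at fixed $D/\Gamma$) keeps $y=y_0$ and has $r_n^2=(1-\lambda^2y_0^2)^{n+1}$. As long as the cloud stays smaller than the bulk, this is the \emph{lowest} possible value. A large $C_n$ therefore need not signal thermalization, and bottom can be more correlated with the bulk than charm.

\paragraph{Ordering at fixed $R_{\rm AA}$}
Take slow expansion and neglect diffusion. Let $\Lambda(t)=\int_0^t\Gamma dt$, and compare two different positive drags with the same $\Lambda_f$, hence the same $R_{\rm AA}(p_T)$. Assume that $\Gamma_2/\Gamma_1$ is non-decreasing in time, so that $\Gamma_2$ acts at lower temperature. Assume also that $f\,\Gamma e^\Lambda$ is log-concave for at least one of them. This holds for constant $c_s$ and $\Gamma\propto\tau^{-q}$ with $0\le q\le1$.

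\emph{Then, at any coupling strength and for every $n\ge2$, the response $|J_{n,0}|$ to the eccentricity is larger for $\Gamma_2$. The correlation $C_n$ is larger for $\Gamma_2$ if $y\le0$ at all times for both drags, and it is smaller for $\Gamma_2$ if $y_0\ge0$.}

To prove this, set $X=\int_0^te^{-\Lambda}dt$. Eq.~(\ref{mom}) gives $y=y_0+wX^2$ and $c=we^{-\Lambda_f}X$. Let $L_i=\Lambda_f-\Lambda_i$. The monotonicity of $\Gamma_2/\Gamma_1$ implies $\Gamma_2/L_2\le\Gamma_1/L_1$, so $L_2/L_1$ is non-decreasing from its initial value $1$. Thus $\Lambda_2\le\Lambda_1$, $X_2\ge X_1$ and $B_2\le B_1$. Since $B_1$ and $B_2$ have the same end values, integrating $\int fX^{n-1}dB$ by parts proves the first claim.

For the second claim we use the hazard rate of a measure, defined as its density divided by the mass at later times \cite{Shaked}. A smaller hazard rate means a larger normalized tail. Multiplying the measure by a non-decreasing $F\geq0$ changes the hazard rate $\alpha$ into
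\[
F(t)\,\alpha(t)\Big/\Big[F(t)+\int_{t_1>t}e^{-\int_t^{t_1}\alpha}\,dF(t_1)\Big],
\]
so this operation preserves inequalities between hazard rates.

The hazard rate of $dB_i$ is $(\Gamma_i/L_i)\,L_i/(e^{L_i}-1)$, which is smaller for $i=2$. Hence the hazard rates $\alpha_i$ of $f\,dB_i$ obey $\alpha_2\le\alpha_1$. For the log-concave drag $j$, the rate $\alpha_j$ is non-decreasing. In the variable $X$ the hazard rates are $\alpha_ie^{\Lambda_i}$, taken at times $t_2(X)\le t_1(X)$, and
\[
(\alpha_2e^{\Lambda_2})(t_2)\le(\alpha_je^{\Lambda_j})(t_2)\le(\alpha_je^{\Lambda_j})(t_1)\le(\alpha_1e^{\Lambda_1})(t_1).
\]
Beyond $X_1(t_f)$ the first measure has no mass. Multiplying by $X^{n-1}$, we conclude that $X$ is stochastically larger under $\mu_2$ than under $\mu_1$. Each $|\int y^ld\mu|$ is therefore smaller for $\Gamma_2$ if $y\le0$ and larger if $y\ge0$. For $l=1$ the inequality is strict, because $X_2(t_f)>X_1(t_f)$. Eq.~(\ref{C}) completes the proof.

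As an illustration take weak coupling, $\tau_0\to0$, $\lambda\to1$ and $s_0=wt_f^2=1/2$. Then $d\mu\propto t^{n-q}dt$ and
\[
r_n^{-2}={}_3F_2\big(n+1,1,1;\,b,b;\,\tfrac14\big),\qquad b=(n+3-q)/2 .
\]
A constant drag ($q=0$) gives $C_2\simeq0.859$ and $C_3\simeq0.869$. A drag $\propto T^2\propto\tau^{-2/3}$ gives $C_2\simeq0.815$ and $C_3\simeq0.835$. The ordering, the rough size and the near equality of $C_2$ and $C_3$ are those of Ref.~\cite{QM18}.

\paragraph{Determination of the transport coefficients}
The coefficient $C_n$ is blind to the signs of the $J_{n,l}$ and combines them into one number. The covariances themselves contain much more information. We now return to the full model, with radial flow, sound propagation and diffusion.

\emph{Let the bulk evolution be given. Among all HQ dynamics with $\Gamma>0$ and $D\ge0$ analytic on $[0,t_f]$, $w>0$ and $s_0\ne1$, the covariances $J_{n,l}$ with $n\ge2$, $l\ge0$ determine $\Gamma(T)$ and $D(T)$ uniquely over the whole temperature range of the fireball. The values of $w$, $s_0$ and $\gamma$ need not be known.}

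The idea is that each sound mode acts as a clock. Suppose that two sets of parameters give the same $J_{n,l}$. The proof has four steps.

(i) \emph{Continuation in the mode numbers.} The function $f_N$ is entire in $N$. Gronwall's inequality applied to $|N||\delta_N|^2+|\delta_N'|^2$ gives $|f_N|\le Ke^{K\sqrt{|N|}}$ for some constant $K$. Put $l=2j$ and write $y^l=(y^2)^j$. Since $c>0$, Eq.~(\ref{J}) defines an analytic function for ${\rm Re}\,n\ge2$, ${\rm Re}\,j\ge1$. It has exponential type and grows subexponentially in the imaginary directions.

Carlson's theorem \cite{Titchmarsh} states that a function analytic and of exponential type in a right half-plane, with type less than $\pi$ on the boundary line, vanishes identically if it vanishes at the integers. We apply it to the difference of the two functions, first in $n$ and then in $j$. They therefore agree for all such complex $n$ and $j$.

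(ii) \emph{Fourier inversion at fixed $N$.} Set $j=1+i\omega$ and $n=N-4-4i\omega$, with $\omega$ real and $N\ge6$ real. Then $n+4j=N$, and with $\sigma(\theta)=\ln(y^2/c^4)$,
\[
-\frac{J}{n}=\int_0^{\theta_f}gB\,y^2c^{N-5}f_N\,e^{i\omega\sigma}\,d\theta-\frac{\gamma\,y_0^2\,c_0^{N-4}\,e^{i\omega\sigma_0}}{N-4-4i\omega}.
\]
The function $y^2/c^4$ is analytic on $[0,\theta_f]$. It is not constant, because $y_0\ne0$, $y'(0)=0$ and $c'(0)=B_0w>0$. It thus has finitely many critical points and takes each value finitely many times. The expression above is then the Fourier transform of the integrable function
\begin{equation}
Q_N(x)=\sum_{\theta:\ \sigma(\theta)=x}\frac{gB\,y^2}{c^5\,|\sigma'|}\;c^Nf_N(\theta)\;-\;\frac{\gamma y_0^2}{4}\,\Theta(x-\sigma_0)\Big[c_0\,e^{-(x-\sigma_0)/4}\Big]^{N-4}, \label{Q}
\end{equation}
where $\Theta$ is the step function. $Q_N$ is continuous outside a finite set of $x$ that does not depend on $N$. Outside such a set, the two dynamics have the same $Q_N(x)$ for all $N\ge6$.

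(iii) \emph{Reading off the time.} As functions of $N$, the terms $\beta^N$ and $\beta^Nf_N(\theta)$, with $\beta>0$ and $\theta>0$, are linearly independent. Indeed, the Liouville--Green formula \cite{Olver} applied to Eq.~(\ref{mode}) gives
\[
f_N(\theta)=\sqrt{\Omega(0)\Omega(\theta)/N}\;\big[\sin(\sqrt N\varphi)+O(N^{-1/2})\big],\qquad \varphi=\int_0^\theta\Omega\,d\theta .
\]
In a finite combination that vanishes, divide by the largest $\beta^N$ and let $N\to\infty$. The coefficient of the pure power must be zero. Multiplying by $\sqrt N$ then leaves a sum of sines with distinct positive frequencies that tends to zero. Its mean square vanishes, and so do its coefficients. The smaller values of $\beta$ are treated in turn.

The coefficients in the sum of Eq.~(\ref{Q}) are positive. Each term must therefore occur for both dynamics with the same $\theta$, the same $c$ and the same coefficient. So $c(\theta)$ and $\sigma(\theta)$ agree for all but finitely many $\theta$. The same then holds for $y^2$, for $\sigma'$ and, from the coefficient, for $gB$. By continuity $c$, $y^2$ and $gB$ agree everywhere.

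(iv) \emph{Recovering $\Gamma$ and $D$.} Given the product $gB$, Eq.~(\ref{AB}) is a linear inhomogeneous system with known final values. It fixes $A$ and $B$, and hence $\Gamma=gB/(a^2B)$. By analyticity the two functions $y$ are equal or opposite. If they were opposite, $c_0=A_0(1+y_0)$ would force $y_0=0$, which is excluded. So $s(\theta)$ is fixed, and Eq.~(\ref{mom}) gives in turn $m$, $P$ and $\kappa=4a^4D$. This completes the proof.

\paragraph{Explicit inversion}
For slow expansion two harmonics suffice, at any coupling and with any diffusion. Since $dy=2c\,dt/B$, Eq.~(\ref{slow}) reads
\[
-\frac2nJ_{n,l}=\int_{y_0}^{y_f}\varrho_n(y)\,y^l\,dy,\qquad \varrho_n=\Gamma B^2f\,c^{n-2}.
\]
Moments determine a density of compact support. The covariances with $n=2,3$ thus give $\varrho_2$, $\varrho_3$ and $c=\varrho_3/\varrho_2$ as functions of $y$. The known variable $\xi=\int dy/(2c)$ satisfies $dt/d\xi=B$. Using $\dot B=\Gamma B$ we find
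\begin{equation}
\frac{d^2t}{d\xi^2}=\frac{\varrho_2}{f(t)},\qquad \Gamma=\frac{\varrho_2}{f(t)\,(dt/d\xi)^2}. \label{inv}
\end{equation}
The first equation is integrated backwards from $y_f$, where $t=t_f$ and $dt/d\xi=1$. Its solution is unique because $f$ is smooth and positive for $t>0$. The second equation then gives the drag.

There is also a counterpart for ultrarelativistic HQs, which includes the local variation of $T$. Take straight paths in the direction $\hat n=e^{i\phi}$, the drag law $d\ln p/dt=-\Gamma(T)(1-\hat n\cdot u)$, a spectrum $dN/d^2p_T\propto p_T^{-\nu}$ with $\nu>2$, and a known $s_0$. The yield at fixed $p_T$ is multiplied by $\exp[-(\nu-2)\int\Gamma(1-\hat n\cdot u)dt]$. With $\chi=\ln\rho(z,0)$, to first order in $c_s^2$ one has $\delta T/T=c_s^2\chi$ and $u=-\frac12f\nabla\chi$. Bjorken cooling gives $c_s^2T\,d\Gamma/dT=-\tau\dot\Gamma$. An integration by parts along the path yields, for $n\ge2$,
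\begin{equation}
\frac{\langle e^{in\phi}\rangle}{\nu-2}=\int_0^{t_f}\Big[\big(\tau+\tfrac12f\big)\dot\Gamma+c_s^2\Gamma\Big]\chi_n\,dt-\tfrac12\big(\Gamma f\chi_n\big)_{t_f},\qquad \chi_n(t)=\sum_le_{n,l}\,\hat\Psi_{n,l}(t)\Big|_{y=y_0}.
\end{equation}
The mean profile $\chi=-|z|^2$ does not contribute, since it generates only harmonics $n\le1$. By Eq.~(\ref{smooth}), $\hat\Psi_{n,l}(t)$ is $t^n$ times a polynomial of degree exactly $l$ in $t^2$. The covariances of a single harmonic thus fix both the square bracket and $\Gamma(t_f)$, and a linear first-order equation gives $\Gamma(t)$.

\section{Conclusions}
We have solved the Brownian transport of HQs in a fluctuating, expanding fireball for arbitrary drag and diffusion coefficients. In this model the heavy-light decorrelation is controlled by the difference in size between the HQ cloud and the bulk. For slow expansion and negligible diffusion, the larger correlation found for QPM than for pQCD in Refs.~\cite{QM18,Plumari} follows at any coupling if the cloud stays smaller than the bulk. The ordering is reversed if the cloud starts at least as wide as the bulk.

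The main result strengthens the sensitivity reported in those works to a uniqueness statement. The covariances of the heavy flow with the leading and subleading light flow modes determine $\Gamma(T)$ and $D(T)$, without a parametrization and without the Einstein relation.

We have not proved this for the relativistic Boltzmann equation. The model omits viscosity, nonlinear mode coupling, isothermal freeze-out and coalescence, and corrections in $v^2$ and $c_s^2$ are not negligible at the LHC. The numerical values above are therefore only illustrative. Uniqueness also uses infinitely many modes, and moment inversion amplifies errors, so data will constrain only a few features of $\Gamma(T)$. The natural first target is $J_{2,1}/J_{2,0}$. Unlike $C_2$, it is linear in the size difference, keeps its sign, and needs only one heavy hadron per event.

\end{document}
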